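\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newcommand{\sh}{\operatorname{sh}}
\renewcommand{\qedsymbol}{{\bf QED}}

\begin{document}

\title[R-S Algorithms Obtained from a Single Exchange]
{ROBINSON-SCHENSTED ALGORITHMS\\ obtained from\\ A SINGLE EXCHANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garsia and McLarnan showed that every way of matching removable with addible
squares of Ferrers diagrams gives an insertion algorithm, and with it a
bijection proving $n!=\sum f_\lambda^2$. We derive their theorem from one
involution, which exchanges an entry of a tableau with a letter held outside
it. A step of insertion is this involution followed by the given matching, so
it is invertible by construction. No growth diagram, inverse algorithm or
induction on the tableau is needed to see that insertion is bijective. The same
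proof allows the matching to depend on the whole tableau, and applies to words
with repeated letters.
\end{abstract}

\maketitle

\section*{Introduction}

The correspondence of Robinson [8] and Schensted [10] assigns to each
permutation in $S_n$ two standard tableaux of a common shape. If $f_\lambda$
counts the standard tableaux of shape $\lambda$, it proves that
\begin{equation}
n!=\sum_{\lambda\vdash n}f_\lambda^2\;.\tag{I.1}
\end{equation}
The correspondence is built one letter at a time, and the insertion of a single
letter proves Young's recursion [12]
\begin{equation}
(n+1)f_\lambda=\sum_{\lambda^+}f_{\lambda^+}\;,\tag{I.2}
\end{equation}
in which $\lambda\vdash n$ and $\lambda^+$ stands for $\lambda$ with one square
added.

Garsia and McLarnan [4] found that Schensted's insertion belongs to an
uncountable family. Choose, for every shape, any injection of its removable
squares into its addible squares. Their theorem says that the resulting
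insertion $\phi$ is a bijection proving (I.2), that its iteration $\rho$ is a
bijection proving (I.1), and that row and column insertion are special cases.
They define $\phi$ by a recursion with three cases, define its inverse by a
second such recursion, and compare the two.

The simplest proof previously known to us uses Fomin's growth diagrams [3]; see
also Roby [9], van Leeuwen [6] and Worley [11]. There tableaux are encoded as
chains of shapes, and a grid of shapes is filled in by a local rule, which in
[11] has six cases. One checks that the rule can be inverted case by case, and
inducts across the grid. This method gives more than the theorem, for instance
the effect of inverting the permutation. Like the original proof, however, it
passes through every entry of the tableau, and needs the diamonds of Young's
lattice to deal with the entries that do not move.

We shall look only at the entries that move. The one fact to be checked is that
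the squares in which a letter $i$ can legally be written, erasing what was
there, are the addible and removable squares of the shape formed by the entries
less than $i$. This single equivalence shows that a bump yields a tableau, that
the injection can be applied to the bumped letter, and that the bump can be
undone. Bijectivity follows at once (Propositions 1 and 2). The remaining
propositions identify our map with that of [4] and with Schensted's, and pass
from $\phi$ to $\rho$.

The ingredients have a history. Undoing an insertion one bump at a time is
Schensted's method for row insertion, and Garsia and McLarnan observe that
their algorithms also have bump paths. The chains in Proposition~2 are those of
the Garsia-Milne involution principle [5]. The equality of numbers proved by
our exchange is known as {\it toggle-symmetry.} It was established, by
involutions, by Chan, L\'opez Mart\'in, Pflueger and Teixidor i Bigas [2], and
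extended to all posets in [1, \S2.1]. The two-element orbits of the exchange
are the standard barely set-valued tableaux of Reiner, Tenner and Yong [7], who
count these with the help of row insertion. We claim none of these ideas. Our
contribution, which we have not seen elsewhere, is to obtain (I.2) and all the
bijections of [4] from the exchange. No result of the papers cited is assumed
below.

\section{Background}

A {\it square\/} is a pair $(r,k)$ of positive integers, drawn in row $r$ from
the bottom and column $k$ from the left. Squares are ordered coordinatewise, so
that $c<d$ means that $c\ne d$ and $c$ lies weakly below and weakly to the left
of $d$. A {\it shape\/} is a finite set $\mu$ of squares which contains $c$
whenever it contains some $d>c$. We identify it with the partition
$(\mu_1,\mu_2,\ldots)$ formed by its row lengths.

A {\it tableau\/} $S$ is a filling of finitely many squares with distinct
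positive integers, or {\it letters,} such that
\begin{equation}
\text{if $c<d$ and $d$ is filled, then $c$ is filled with a smaller letter.}
\tag{1.1}
\end{equation}
The filled squares form a shape $\sh(S)$, and all other squares are {\it
empty.} The entries less than $i$ form a tableau $S_{<i}$. A tableau with
entries $1,\ldots,n$ is {\it standard.}

Call $c$ a {\it corner\/} of a shape $\mu$ if $\mu\cup\{c\}$ and
$\mu\setminus\{c\}$ are both shapes, that is, if
\begin{equation}
\text{$\mu$ contains every square $<c$ and no square $>c$.}\tag{1.2}
\end{equation}
A corner is {\it removable\/} if it lies in $\mu$ and {\it addible\/} if it
does not. Row 1 always has an addible square. The inequality $\mu_r>\mu_{r+1}$
is the condition both for row $r$ to have a removable square and for row $r+1$
to have an addible one. Hence the addible squares outnumber the removable
squares by one.

Following [4], a {\it bumping scheme\/} is an arbitrary choice, for each shape
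$\mu$, of an injection
$$
\beta_\mu:\{\text{removable squares of $\mu$}\}\longrightarrow
\{\text{addible squares of $\mu$}\}.
$$
The one addible square which $\beta_\mu$ misses is the {\it lone square\/} of
$\mu$. The {\it row scheme\/} sends the removable square of row $r$ to the
addible square of row $r+1$, and so has its lone squares in row 1. Its
transpose is the {\it column scheme.}

We can now state the definition given in [4]. Let $S$ be a tableau of shape
$\lambda$ and $i$ a letter not in $S$. If $S$ has an entry greater than $i$,
let $m$ be its largest entry, let $c$ be the square of $m$, and put
$T^-=\phi(S_{<m},i)$. Then $\phi(S,i)$ is obtained as follows.
\begin{enumerate}
\item[(I)] If no entry exceeds $i$, add $i$ to $S$ in the lone square of
$\lambda$.
\item[(II)] If $\sh(T^-)\ne\lambda$, add $m$ to $T^-$ in the square $c$.
\item[(III)] If $\sh(T^-)=\lambda$, add $m$ to $T^-$ in the square
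$\beta_\lambda(c)$.
\end{enumerate}
At most one map obeys these rules. We shall construct a bijection without
reference to them, and then see that it obeys them.

Finally, recall Schensted's {\it row insertion.} A letter enters a row by
taking the leftmost square of that row which does not hold a smaller letter.
The letter $i$ enters row 1, and a letter displaced from row $r$ enters row
$r+1$. The process stops when an empty square is taken. {\it Column
insertion\/} is the transposed process.

\section{Results}

To {\it write\/} a letter in a square will mean to put it there after erasing
the previous entry, if there is one.

\begin{prop}
Let $S$ be a tableau and $i$ a letter not in $S$. Writing $i$ in the square $c$
produces a tableau if and only if $c$ is a corner of $\sh(S_{<i})$.
\end{prop}

\begin{proof}
Only the instances of (1.1) involving $c$ are in question. They require that
every square $<c$ hold a letter less than $i$, and that no square $>c$ do so.
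This is (1.2) for $\mu=\sh(S_{<i})$.
\end{proof}

Fix a bumping scheme, a shape $\lambda\vdash n$ and a set $A$ of $n+1$ letters.
An {\it input\/} is a pair $(S,i)$, where $i\in A$ and $S$ is a tableau of
shape $\lambda$ with entries $A\setminus\{i\}$. A {\it state\/} $(S,i,c)$ is an
input together with a corner $c$ of $\sh(S_{<i})$. We think of $i$ as being
held in the hand. The state is called {\it addible, removable\/} or {\it
lone\/} if $c$ is such a corner, and {\it final\/} if $c$ is empty in $S$. Thus
a state is removable when $c$ holds a letter less than $i$, and addible when
$c$ is empty or holds a letter greater than $i$.

If $(S,i,c)$ is not final, we may {\it exchange\/} $i$ with the entry $j$ of
$c$, obtaining a triple $(S',j,c)$. By Proposition 1, $S'$ is a tableau.
Writing $j$ in $c$ turns $S'$ back into the tableau $S$, so by Proposition 1
again, $(S',j,c)$ is a state. The exchange is therefore an involution on the
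nonfinal states. It reverses the comparison between the letter in hand and the
letter in $c$, so it gives the first of two bijections
\begin{equation}
\left\{\begin{matrix}\text{addible states}\\ \text{that are not final}
\end{matrix}\right\}
\xrightarrow{\ \text{exchange}\ }
\left\{\begin{matrix}\text{removable}\\ \text{states}\end{matrix}\right\}
\xrightarrow{\ \ \beta\ \ }
\left\{\begin{matrix}\text{addible states}\\ \text{that are not lone}
\end{matrix}\right\}.\tag{2.1}
\end{equation}
The second sends $(S',j,c)$ to $(S',j,\beta_\mu(c))$, where
$\mu=\sh(S'_{<j})$. It is a bijection by the definition of a bumping scheme.
The composite $B$ is a {\it bump.}

To compute $\phi(S,i)$, {\it start at the lone state with input $(S,i)$, bump
until the state is final, and write the letter in hand in the empty square
reached.}

\begin{prop}
$\phi$ is a bijection from the inputs onto the tableaux with entries $A$ whose
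shape is one of the $\lambda^+$.
\end{prop}

\begin{proof}
The map $B$ is injective and increases the letter in hand. It therefore divides
the finite set of addible states into disjoint chains $x,Bx,\ldots,B^kx$, with
$k\ge0$. By (2.1), the first members of the chains are exactly the lone states,
and the last members are exactly the final states. There is one lone state for
each input. By Proposition 1, there is one final state for each tableau $T$ in
the statement, namely the one obtained by taking in hand the entry of $T$ that
lies outside $\lambda$. The map $\phi$ passes from one end of a chain to the
other.
\end{proof}

As an example we repeat an insertion from [4]. The scheme sends the $k$th
lowest removable square to the $k$th highest addible square, so the lone square
is in row 1. The entry in the square $c$ is printed in bold.
\begin{gather*}
\left(\begin{matrix}10&11\\4&5&8\\1&2&\mathbf{6}&7&9\end{matrix}\ ,\ 3\right)
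\xrightarrow{\ B\ }
\left(\begin{matrix}\mathbf{10}&11\\4&5&8\\1&2&3&7&9\end{matrix}\ ,\ 6\right)
\\[2mm]
\xrightarrow{\ B\ }
\left(\begin{matrix}6&11\\4&5&8&\square\\1&2&3&7&9\end{matrix}\ ,\ 10\right).
\end{gather*}
The entries less than the letter in hand have the shapes $(2)$, $(3,2)$ and
$(5,3,1)$ in turn. The last state is final, and 10 is written in the square
marked $\square$.

Next we check that $\phi$ is the map of Garsia and McLarnan. Rules (1) and (2)
below are their nonrecursive description of it.

\begin{prop}
The entries of $T=\phi(S,i)$ are placed as follows.
\begin{enumerate}
\item $T_{<i}=S_{<i}$, and $i$ lies in the lone square of $\sh(T_{<i})$.
\item Let $j>i$ lie in the square $c$ of $S$, and let $\mu=\sh(T_{<j})$. If
$c\notin\mu$, then $j$ lies in $c$. If $c\in\mu$, then $c$ is removable and $j$
lies in $\beta_\mu(c)$.
\end{enumerate}
Consequently $\phi$ obeys {\rm(I)--(III)}.
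\end{prop}

\begin{proof}
The letter in hand increases along a chain. Hence a letter once written stays
where it is, and when $j$ is in hand the smaller entries already form $T_{<j}$.
This gives (1). If $j>i$ is never taken in hand, it remains in $c$, and so
$c\notin\mu$. If it is taken in hand, the exchange leaves $c$ a removable
square of $\mu$, and $j$ is then written in $\beta_\mu(c)$. This gives (2).

Rule (I) is a case of (1). Suppose that the largest entry $m$ of $S$ exceeds
$i$ and lies in $c$. Since (1) and (2) place each letter without regard to
larger ones, $T_{<m}=\phi(S_{<m},i)=T^-$. The shape of $T^-$ is
$\lambda\setminus\{c\}$ with one square added, so it contains $c$ exactly when
it equals $\lambda$. Thus (2) for $j=m$ is (II) and (III).
\end{proof}

\begin{prop}
For the row scheme $\phi$ is row insertion, and for the column scheme it is
column insertion.
\end{prop}

\begin{proof}
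In an addible state $(S,i,c)$, the square $c$ is the leftmost in its row that
does not hold a letter less than $i$. Under the row scheme, $c$ starts in row 1
and rises by one row at each bump. This is the definition of row insertion.
Transposing gives the other assertion.
\end{proof}

We pass from (I.2) to (I.1) in the usual way. Given a word $\sigma$ with
distinct letters, insert them from left to right by $\phi$, starting with the
empty tableau, and call the result $P$. Let $Q$ have the entry $k$ in the
square created by the $k$th insertion, and put $\rho(\sigma)=(P,Q)$.

\begin{prop}
For every bumping scheme, $\rho$ is a bijection from $S_n$ onto the pairs of
standard tableaux with $n$ squares and equal shapes.
\end{prop}

\begin{proof}
We show that the orderings of any finite set $A$ of letters correspond to the
pairs $(P,Q)$ of equal shapes in which $P$ has entries $A$ and $Q$ is standard.
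This is clear if $A$ is empty. If $|A|=n+1$, an ordering consists of a last
letter $i$ and an ordering of $A\setminus\{i\}$, which by induction amounts to
a triple $(P,Q,i)$. For each $Q$, of shape $\lambda$ say, Proposition 2 matches
the pairs $(P,i)$ with the tableaux with entries $A$ and shape some
$\lambda^+$. To give $Q$ and $\lambda^+$ is to give a standard tableau with
$n+1$ squares, the entry $n+1$ lying in $\lambda^+\setminus\lambda$.
\end{proof}

These correspondences are continuum many. Indeed, appending $n+1$ to
$\sigma\in S_n$ adds the lone square to $\sh(P)$, and every shape occurs as
$\sh(P)$. So $\rho$, taken for all $n$, determines every lone square, and each
nonempty shape offers at least two choices of it. This completes the proof of
the theorem of [4]. Three remarks follow from the form of the argument.

First, if only the identity (I.2) is wanted, neither a scheme nor the chains
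are needed. Count the addible states and subtract the number of removable
states. Each of the $(n+1)f_\lambda$ inputs contributes 1. On the other hand,
the exchange cancels everything but the final states, of which there are
$\sum f_{\lambda^+}$.

Second, (2.1) requires only that an injection be chosen for each input $(S,i)$.
Propositions 2 and 5 therefore remain true, with the same proofs, when the
injection depends on $i$ and on all of $S$, including its entries greater than
$i$.

Third, the end of [4] raises the question of words with repeated letters. Let
$A$ be a multiset, and let the tableaux with entries from $A$ be column-strict,
that is, weakly increasing in rows and strictly increasing in columns. We take
Proposition 1 as a definition: $(S,i,c)$ is a state if $c$ does not hold $i$
and writing $i$ in $c$ gives a column-strict tableau. Call the state removable
if $c$ holds a letter less than $i$, and addible otherwise. The exchange is
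again the first bijection in (2.1).

For the second bijection, let $\mu$ and $\nu$ be the shapes formed by the
entries $<i$ and $\le i$ of $S$. In a removable state in row $r$, the neighbor
to the right forces $c=(r,\mu_r)$, and the neighbor above permits this exactly
when $\mu_r>\nu_{r+1}$. In an addible state in row $r+1$, the neighbor to the
left forces $c=(r+1,\nu_{r+1}+1)$, and the neighbor below permits this under
the same condition. Row 1 always has one addible state. So each input again has
one more addible state than it has removable states. If $i$ does not occur in
$S$, the squares concerned are the corners of $\mu=\nu$, and we use
$\beta_\mu$. For the other inputs we choose any injections. The proofs of
Propositions 2 and 5 now apply unchanged. Thus every $\rho$ extends to an
insertion algorithm that matches words bijectively with pairs $(P,Q)$ of equal
shapes, where $Q$ is standard and $P$ is column-strict with the same letters as
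the word. The extension involves further choices, and we do not claim that it
commutes with standardization.

\section*{References}

\begin{enumerate}

\item[{[1]}] Chan, M., Haddadan, S., Hopkins, S., and Moci, L., ``The Expected
Jaggedness of Order Ideals,'' Forum Math.~Sigma, {\bf 5}, e9 (2017);
arXiv:1507.00249.

\item[{[2]}] Chan, M., L\'opez Mart\'in, A., Pflueger, N., and Teixidor i
Bigas, M., ``Genera of Brill-Noether Curves and Staircase Paths in Young
Tableaux,'' Trans.~Amer.~Math.~Soc., {\bf 370}, 3405--3439 (2018).

\item[{[3]}] Fomin, S., ``Schensted Algorithms for Dual Graded Graphs,''
J.~Algebraic Combin., {\bf 4}, 5--45 (1995).

\item[{[4]}] Garsia, A.~M., and McLarnan, T.~J., ``Robinson-Schensted
Algorithms Obtained from Tableau Recursions,'' manuscript (1987);
arXiv:2201.12908.

\item[{[5]}] Garsia, A.~M., and Milne, S.~C., ``A Rogers-Ramanujan Bijection,''
J.~Combin.~Theory Ser.~A, {\bf 31}, 289--339 (1981).

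\item[{[6]}] van Leeuwen, M.~A.~A., ``The Robinson-Schensted and
Sch\"utzenberger Algorithms, an Elementary Approach,'' Electron.~J.~Combin.,
{\bf 3}, no.~2, R15 (1996).

\item[{[7]}] Reiner, V., Tenner, B.~E., and Yong, A., ``Poset Edge Densities,
Nearly Reduced Words, and Barely Set-Valued Tableaux,'' J.~Combin.~Theory
Ser.~A, {\bf 158}, 66--125 (2018); arXiv:1603.09589.

\item[{[8]}] Robinson, G.~de B., ``On the Representations of the Symmetric
Group,'' Amer.~J.~Math., {\bf 60}, 745--760 (1938).

\item[{[9]}] Roby, T.~W., ``Robinson-Schensted Correspondences for Differential
Posets,'' RIMS K\^oky\^uroku, {\bf 794}, 79--90 (1992).

\item[{[10]}] Schensted, C., ``Longest Increasing and Decreasing
Subsequences,'' Canad.~J.~Math., {\bf 13}, 179--191 (1961).

\item[{[11]}] Worley, D.~R., ``On the Combinatorics of Tableaux: Graphical
Representation of Insertion Algorithms,'' arXiv:2306.11140.

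\item[{[12]}] Young, A., ``On Quantitative Substitutional Analysis III,''
Proc.~London Math.~Soc., {\bf 28}, 255--292 (1928).

\end{enumerate}

\end{document}
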